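\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\FS}{\omega_{FS}}

\title{A Short Proof of the Equidistribution of Zeros of Random Sections for Moderate Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Shao's theorem, including its speed of convergence, on the zeros of holomorphic sections chosen according to Monge--Amp\`ere perturbations of the Fubini--Study volume. Positivity alone forces these measures to be close to that volume in total variation. The proof needs no H\"older continuity, and it allows perturbations that are polynomially rather than exponentially small.
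\end{abstract}

\noindent
{\bf Classification AMS 2020:} 32A60, 32L10, 32U40.

\section{Introduction}

The study of the roots of random polynomials goes back to Bloch--P\'olya, Littlewood--Offord and Kac. One of its recurring themes is that the limiting distribution of the roots depends very little on the law of the coefficients. The surveys \cite{bchm, mv} describe this phenomenon for polynomials and for sections of line bundles. This note concerns an instance of it due to Shao \cite{sh1}, in which the law may be singular.

Throughout, $X$ is a projective manifold of dimension $k$, and $L$ is an ample line bundle on $X$ with a smooth Hermitian metric $h$ whose curvature form $\omega\in c_1(L)$ is K\"ahler. We use the convention $dd^c=\frac{i}{\pi}\partial\bar\partial$. The metric $h_n=h^{\otimes n}$ and the probability measure $dV=\omega^k/c_1(L)^k$ define an $L^2$ inner product on $H^0(X,L^n)$. This product induces a Fubini--Study form $\FS$ on $\PP H^0(X,L^n)$, a projective space of dimension $k_n=O(n^k)$. The form is normalized so that $\mu_n:=\FS^{k_n}$ has mass one. We write $[Z_s]$ for the current of integration on the zero divisor of $s$, and put $\PP^X=\prod_n\PP H^0(X,L^n)$, omitting the finitely many empty factors.

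Given a smooth closed real $(1,1)$-form $\gamma$, a function $u$ is called $\gamma$-p.s.h.\ if $u+\varphi$ is plurisubharmonic for every local potential $\varphi$ of $\gamma$. In particular $dd^cu+\gamma\ge0$. We consider the probability measures
\begin{equation}\label{e:sigma}
\sigma_n=\bigwedge_{j=1}^{k_n}(dd^cu_{n,j}+\FS)\ \text{ on }\PP H^0(X,L^n),
\qquad \sigma=\prod_n\sigma_n\ \text{ on }\PP^X,
\end{equation}
where the $u_{n,j}$ are bounded $\FS$-p.s.h.\ functions.

For $\sigma_n=\mu_n$, the almost sure convergence of $\frac1n[Z_{s_n}]$ to $\omega$ is a theorem of Shiffman--Zelditch \cite{sz}. Estimates of the speed are due to Dinh--Sibony \cite{ds}, and to Dinh--Ma--Marinescu \cite{dmm} for singular metrics. Shao \cite[Theorems 1.1 and 1.2]{sh1} showed that for each $0<\rho<1$ there is a constant $c=c(X,L,\rho)>1$ such that the convergence persists, with speed $O(\log n/n)$, when for all $n$ and $j$:
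\begin{itemize}
\item[(i)] $u_{n,j}$ is $\rho$-H\"older continuous with constant $\xi_n$;
\item[(ii)] $u_{n,j}$ is $\epsilon_n\FS$-p.s.h.;
\item[(iii)] $0<\xi_n,\epsilon_n\le c^{-n^k}$.
\end{itemize}
By a theorem of Dinh--Nguy\^en--Sibony \cite{dns}, such measures $\sigma_n$ are \emph{moderate}: normalized $\FS$-p.s.h.\ functions have a uniformly bounded exponential moment. Shao makes that theorem quantitative in the dimension, by an induction over the $k_n$ factors and a covering of the projective space by $O(8^{k_n})$ charts, and then applies the theory of meromorphic transforms of \cite{ds}. The sequel \cite{sh2} relies on the same estimate. Bayraktar--Coman--Marinescu \cite{bcm} give a more direct criterion for equidistribution in terms of logarithmic moments. These moments are finite for moderate measures \cite[Proposition 4.14]{bcm}, but to apply the criterion one must still control their growth in $n$.

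We prove Shao's main theorem in the following stronger form.

\begin{theorem}\label{t:main}
Suppose that the functions $u_{n,j}$ in \eqref{e:sigma} are bounded and $\epsilon_n\FS$-p.s.h., where $0\le\epsilon_n\le1$ and $\sum_n k_n\epsilon_n<\infty$. Then $\frac1n[Z_{s_n}]\to\omega$ weakly for $\sigma$-almost every $(s_n)\in\PP^X$. In particular, this holds under {\rm(i)--(iii)} for every $0<\rho<1$ and every $c>1$.
\end{theorem}

Shao's estimate of the speed comes out of the same argument.

\begin{theorem}\label{t:speed}
There are constants $C,n_0$ and Borel sets $E_n\subset\PP H^0(X,L^n)$, all depending only on $(X,L,h)$, with the following property. Under the hypotheses of Theorem \ref{t:main}, for $n\ge n_0$,
\[
\sigma_n(E_n)\le\frac{3}{n^2}+k_n\epsilon_n
\quad\text{and}\quad
\Bigl|\Bigl\langle\frac1n[Z_s]-\omega,\psi\Bigr\rangle\Bigr|\le\frac{C\log n}{n}\,\|\psi\|_{\Cc^2}
\]
for all $s\notin E_n$ and all $(k-1,k-1)$-forms $\psi$ of class $\Cc^2$. Under {\rm(i)--(iii)} with any $c>1$, we have $\sigma_n(E_n)\le C/n^2$ for all large $n$.
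\end{theorem}

The key observation is that (ii) gives $\sigma_n\ge(1-\epsilon_n)^{k_n}\mu_n$. Both $\sigma_n$ and $\mu_n$ have mass one, so the rest of $\sigma_n$ has mass at most $k_n\epsilon_n$. The Borel--Cantelli lemma lets us discard this part, however singular it is. No unbounded function is ever integrated against $\sigma_n$, and so the moderate estimates of \cite{sh1} are neither used nor reproved. Lower bounds of this kind are routine in pluripotential theory (see for instance the proof of \cite[Proposition 2.8]{gl}). Our contribution is to notice that one of them reduces Shao's theorem to the unperturbed case. For that case we include a short version of a classical argument of Offord, which we take from Sodin \cite{so1, so2}.

Section 2 contains the comparison of $\sigma_n$ with $\mu_n$. Section 3 contains the estimate for $\mu_n$, the proofs of both theorems, and an example. Besides the definition of the product in \eqref{e:sigma}, we quote only the Poincar\'e--Lelong formula and the leading term of the Bergman function. Neither involves $\sigma_n$.

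\section{Estimate for perturbed measures}

We first recall the Bedford--Taylor product, see \cite{bt} or \cite[Chapter III, \S3]{de}. If $S$ is a positive closed current and $u$ is a bounded $\gamma$-p.s.h.\ function, then
\begin{equation}\label{e:BT}
(dd^cu+\gamma)\wedge S:=dd^c(uS)+\gamma\wedge S
\end{equation}
is again a positive closed current. Iterating \eqref{e:BT} defines products of several such factors, and these products are multilinear. Since $dd^c(uS)$ is exact, on a compact manifold the mass of a product of top degree does not depend on the functions $u$.

\begin{proposition}\label{p:compare}
Let $0\le\epsilon\le1$ and let $u_1,\dots,u_N$ be bounded $\epsilon\FS$-p.s.h.\ functions on $\PP^N$. Put $\mu=\FS^N$ and $\nu=\bigwedge_{j=1}^N(dd^cu_j+\FS)$. Then for every Borel set $E\subset\PP^N$,
\[
\nu(E)\le\mu(E)+1-(1-\epsilon)^N\le\mu(E)+N\epsilon .
\]
\end{proposition}

\begin{proof}
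The currents $T_j=dd^cu_j+\epsilon\FS$ are positive and closed, with bounded local potentials. Expanding the product gives
\[
\nu=\bigwedge_{j=1}^N\bigl((1-\epsilon)\FS+T_j\bigr)=(1-\epsilon)^N\mu+\tau .
\]
Here $\tau$ is a sum of products of the currents $(1-\epsilon)\FS$ and $T_j$, so it is a positive measure. Since $\nu$ and $\mu$ both have mass one, $\tau$ has mass $1-(1-\epsilon)^N\le N\epsilon$. Finally, $\nu(E)\le\mu(E)+\tau(\PP^N)$.
\end{proof}

\section{Zeros of random sections}

Let $e_0,\dots,e_{k_n}$ be an orthonormal basis of $H^0(X,L^n)$, and let $B_n=\sum_j|e_j|_{h_n}^2$ be the Bergman function. We need only the first term of its expansion, due to Tian \cite{ti} and Zelditch \cite[Theorem 1]{ze}. With our normalization $\int_XB_n\,dV=k_n+1$, and the result reads as follows.

\begin{theorem}\label{t:tian}
As $n\to\infty$, $B_n/k_n\to1$ uniformly on $X$.
\end{theorem}

For $s\in\PP H^0(X,L^n)$ define
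\[
D_n(s)=\sup_{\|\psi\|_{\Cc^2}\le1}\bigl|\langle[Z_s]-n\omega,\psi\rangle\bigr| ,
\]
where $\psi$ runs over $(k-1,k-1)$-forms of class $\Cc^2$. Fix $A>0$ such that $|dd^c\psi|\le A\|\psi\|_{\Cc^2}\,dV$ for all these forms. If $g$ is any section representing $s$, the Poincar\'e--Lelong formula states that $[Z_s]-n\omega=dd^c\log|g|_{h_n}$. The pairing above is therefore $\int_X\log|g|_{h_n}\,dd^c\psi$, and
\begin{equation}\label{e:PL}
D_n(s)\le A\int_X\bigl|\log|g|_{h_n}\bigr|\,dV .
\end{equation}
The function $D_n$ is Borel, because each pairing is Borel and the supremum can be taken over a countable dense set of forms.

The next lemma is a form of Offord's estimate; compare \cite[Theorem 3 and Section 5]{so1} and \cite[Section 1.3]{so2}.

\begin{lemma}\label{l:offord}
There is $n_0\ge2$, depending only on $(X,L,h)$, such that
\[
\int e^{D_n/A}\,d\mu_n\le3\qquad\text{for all } n\ge n_0 .
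\]
\end{lemma}

\begin{proof}
Let $a_0,\dots,a_{k_n}$ be independent complex Gaussian variables with density $\pi^{-1}e^{-|a|^2}$, and put $g=k_n^{-1/2}\sum_ja_je_j$. The law of the class $[g]\in\PP H^0(X,L^n)$ is unitarily invariant, so it equals $\mu_n$. By \eqref{e:PL}, Jensen's inequality and the bound $e^{|\log t|}\le t+t^{-1}$,
\[
e^{D_n([g])/A}\le\int_X\bigl(|g|_{h_n}+|g|_{h_n}^{-1}\bigr)\,dV .
\]
For fixed $x$, the vector $g(x)$ is a centered complex Gaussian in the line $L^n_x$. Hence $|g(x)|_{h_n}$ has the law of $b_n(x)|a_0|$, where $b_n=(B_n/k_n)^{1/2}$. In polar coordinates one finds $\EE|a_0|=\sqrt\pi/2$ and $\EE|a_0|^{-1}=\sqrt\pi$. Taking expectations and using Tonelli's theorem, we get
\[
\int e^{D_n/A}\,d\mu_n\le\sqrt\pi\int_X\Bigl(\frac{b_n}{2}+\frac1{b_n}\Bigr)\,dV .
\]
By Theorem \ref{t:tian}, the right-hand side tends to $\frac32\sqrt\pi<3$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}]
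Put $E_n=\{D_n>2A\log n\}$. For $n\ge n_0$, Proposition \ref{p:compare}, Lemma \ref{l:offord} and Markov's inequality give
\begin{equation}\label{e:En}
\sigma_n(E_n)\le\mu_n(E_n)+k_n\epsilon_n\le\frac3{n^2}+k_n\epsilon_n .
\end{equation}
These bounds are summable. By the Borel--Cantelli lemma, $\sigma$-almost every sequence $(s_n)$ satisfies $s_n\notin E_n$ for all large $n$. For such a sequence $D_n(s_n)/n\to0$, and so $\frac1n[Z_{s_n}]\to\omega$ weakly.

Under (i)--(iii), the functions $u_{n,j}$ are continuous, hence bounded. Moreover $\epsilon_n<1$, and $k_n\epsilon_n=O(n^kc^{-n^k})$ is summable for every $c>1$. This gives the last assertion.
\end{proof}

The potentials of \cite[Example 3.7]{sh1} show that Proposition \ref{p:compare} is sharp, and that Theorem \ref{t:main} covers measures excluded by (i)--(iii).

\begin{example}
On $\PP^N$ let $v=\max_{0\le i\le N}\log(|z_i|/|z|)$, a continuous $\FS$-p.s.h.\ function, and take $u_1=\dots=u_N=\epsilon v$. The set $\Sigma$ where the maximum is attained by at least two indices is closed and has volume zero. Outside $\Sigma$ we have $dd^cv=-\FS$, so $\nu=(1-\epsilon)^N\mu$ there. Thus $\nu(\Sigma)=1-(1-\epsilon)^N$, and the first inequality of Proposition \ref{p:compare} is an equality for $E=\Sigma$.

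Now take $N=k_n$ and $\epsilon=n^{-k-2}$. The resulting measures $\sigma_n$ satisfy the hypotheses of Theorem \ref{t:main}, and for large $n$ they give mass at least $n^{-k-2}$ to a set of volume zero. By Proposition \ref{p:compare}, conditions (i)--(iii) would bound this mass by $k_nc^{-n^k}$. These conditions therefore fail for every $c>1$ and every choice of potentials.
\end{example}

\begin{proof}[\bf Proof of Theorem \ref{t:speed}]
Keep the sets $E_n$ above and let $C=\max(2A,4)$. The first inequality is \eqref{e:En}. The second holds because $D_n\le2A\log n$ outside $E_n$. Under (i)--(iii) we have $k_n\epsilon_n\le n^{-2}$ for large $n$, and then $\sigma_n(E_n)\le4/n^2\le C/n^2$.
\end{proof}

\begin{remark}
Replacing $2\log n$ by any $t>0$ in the derivation of \eqref{e:En} gives $\sigma_n\{D_n>At\}\le3e^{-t}+k_n\epsilon_n$ for $n\ge n_0$. So if we assume only that $k_n\epsilon_n\to0$, the error $D_n(s_n)/n$ is still $O(1/n)$ in probability.
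\end{remark}

\begin{thebibliography}{99}

\bibitem{bchm} T. Bayraktar, D. Coman, H. Herrmann and G. Marinescu, \emph{A survey on zeros of random holomorphic sections}, arXiv:1807.05390.

\bibitem{bcm} T. Bayraktar, D. Coman and G. Marinescu, \emph{Universality results for zeros of random holomorphic sections}, Trans. Amer. Math. Soc. {\bf 373} (2020), 3765--3791; arXiv:1709.10346.

\bibitem{bt} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. {\bf 149} (1982), 1--40.

\bibitem{de} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, online book, Institut Fourier, 2012.

\bibitem{dmm} T.-C. Dinh, X. Ma and G. Marinescu, \emph{Equidistribution and convergence speed for zeros of holomorphic sections of singular Hermitian line bundles}, J. Funct. Anal. {\bf 271} (2016), 3082--3110.

\bibitem{dns} T.-C. Dinh, V.-A. Nguy\^en and N. Sibony, \emph{Exponential estimates for plurisubharmonic functions and stochastic dynamics}, J. Differential Geom. {\bf 84} (2010), 465--488.

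\bibitem{ds} T.-C. Dinh and N. Sibony, \emph{Distribution des valeurs de transformations m\'eromorphes et applications}, Comment. Math. Helv. {\bf 81} (2006), 221--258.

\bibitem{gl} V. Guedj and C. H. Lu, \emph{Quasi-plurisubharmonic envelopes 2: Bounds on Monge--Amp\`ere volumes}, arXiv:2106.04272.

\bibitem{mv} G. Marinescu and D.-V. Vu, \emph{A survey on asymptotic equilibrium distribution of zeros of random holomorphic sections}, arXiv:2504.15083.

\bibitem{sh1} G. Shao, \emph{Equidistribution of zeros of random holomorphic sections for moderate measures}, arXiv:1505.02564.

\bibitem{sh2} G. Shao, \emph{Equidistribution on big line bundles with singular metrics for moderate measures}, arXiv:1510.09121.

\bibitem{sz} B. Shiffman and S. Zelditch, \emph{Distribution of zeros of random and quantum chaotic sections of positive line bundles}, Comm. Math. Phys. {\bf 200} (1999), 661--683.

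\bibitem{so1} M. Sodin, \emph{Zeros of Gaussian analytic functions}, Math. Res. Lett. {\bf 7} (2000), 371--381; arXiv:math/0007030.

\bibitem{so2} M. Sodin, \emph{Zeroes of Gaussian analytic functions}, arXiv:math/0410343.

\bibitem{ti} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. {\bf 32} (1990), 99--130.

\bibitem{ze} S. Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian}, Internat. Math. Res. Notices (1998), no.~6, 317--331.

\end{thebibliography}

\end{document}
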